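\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\DeclareMathOperator{\fc}{fc}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\newcommand{\matching}[1]{\textnormal{\textsf{Matching}}(#1)}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A pentagon proof that matching has no fully polynomial-size\\
  linear programming relaxation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

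\begin{document}
\maketitle

\begin{abstract}
  Building on Rothvoß's lower bound for the matching polytope, Braun and
  Pokutta proved that, for every fixed \(0<\varepsilon<1\), approximating the
  matching problem on \(n\) vertices within a factor \(1-\varepsilon/n\) takes
  linear programs of size \(2^{\Theta(n)}\). Their bound holds even if every
  odd-set inequality may be violated by \(\varepsilon/2\). We give a short,
  elementary proof of this theorem for the whole range of \(\varepsilon\), with
  the explicit lower bound \(\exp\bigl((1-\varepsilon)^2(n-8)/7200\bigr)-1\).

  Averaging turns a small nonnegative factorization of the slack matrix into a
  factorization on five vertices whose factors barely react to certain changes
  of a single edge. This is impossible, because a pentagon has no independent
  set of size three. The proof needs neither information theory nor a division
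  into good and bad cases.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

How many inequalities does a linear program need in order to solve a given
combinatorial problem? For matching the answer is exponential, although the
problem has a polynomial-time algorithm. This was shown for exact formulations
by \citet{Rothvoss}. \citet[Theorem~3.1]{BP} extended it to formulations with
approximation factor \(1-\varepsilon/n\), and so ruled out the linear
programming counterpart of an FPTAS.

The purpose of this paper is to prove the latter theorem, and with it the
former, by a much simpler argument. The only outside result used for the lower
bound is Farkas's lemma.

\subsection{Background on extended formulations}
\label{sec:background}

\citet{Edmonds} described the matching polytope by exponentially many
inequalities. \citet{Yannakakis} showed that symmetric formulations cannot do
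substantially better, even with additional variables. He also translated the
problem for general formulations into one about nonnegative factorizations of
the slack matrix. Superpolynomial bounds without symmetry were obtained by
\citet{FMPTW} for the correlation and TSP polytopes, through the unique
disjointness matrix. The method was extended to approximations by \citet{BFPS},
and was recast in terms of information by \citet{BM} and \citet{BPcommon}.

\subsection{Related work}
\label{sec:related-work}

\citet{Rothvoss} compares pairs of an odd set and a perfect matching with
\(1\), \(3\) and \(k\) crossing edges, for a large constant \(k\), using random
partitions in the style of \citet{Razborov}. \citet{BP} keep this comparison,
with \(k>4/(1-\varepsilon)\). They pass to a graph on \(2k\) vertices by a
direct sum argument for common information. The local problem is then solved by
classifying pairs as good or bad, with Pinsker's inequality for the bad pairs
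and the Erdős--Ko--Rado theorem for the good ones.

\citet{Sinha} obtains the optimal size bound for all approximation errors
between \(2/n\) and \(1\), by a more involved entropy argument. He already
works with \(k=5\) and with blocks made of vertex pairs. His local step bounds
intersecting families of triples, and his slack matrix is shifted by a small
constant that the proof determines. For a textbook account of the exact case,
see \citet{RY}. Recently \citet{OpenAI} proved an exponential bound even for
the positive semidefinite rank, for every fixed shift below \(1\). That proof
combines parity systems on expanders, spectral estimates and matrix-valued
Fourier analysis.

Several of our ideas come from these works. Hiding three distinguished vertices
in a larger set by symmetry is Rothvoß's idea, and the five-element set is
Sinha's. The scheme of reducing a whole factorization to a local case follows
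Braun and Pokutta. Our edge colours play the role of their coins, a device that
goes back to \citet{BJKS}. Lemma~\ref{lem:cube} is a direct application of the
standard bound on a maximum of subgaussian variables \citep[Section~2.5]{BLM}.
Inequality~\eqref{eq:odd-cycle} is a classical odd cycle inequality; see, e.g.,
\citet{Padberg}. To our knowledge, its use for the matching slack matrix is new.

\subsection{Contribution}
\label{sec:contribution}

The contribution is the proof of Theorem~\ref{thm:main}, which simplifies the
earlier ones in three ways.

\begin{enumerate}
\item \textbf{One inequality for the local case:}
  Lemma~\ref{lem:pentagon} holds for every nonnegative rank-one matrix, so it
  can be summed over a factorization. There are no thresholds to choose, no
  exceptional terms to discard, and no extremal set theory.
\item \textbf{Five vertices for all \(\varepsilon\):}
  The slack matrix violates the main part of this inequality by exactly
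  \(2(1-\varepsilon)\). Hence a single construction covers the entire range
  \(0\le\varepsilon<1\).
\item \textbf{Averaging in place of information:}
  The reduction to five vertices is a double counting argument with uniform
  distributions. A short estimate on sums of random signs takes the place of
  common information, the direct sum property and Pinsker's inequality.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:preliminaries} proves the estimate on random signs and recalls
LP formulations. Section~\ref{sec:main} states the theorem, reduces it to five
vertices in Section~\ref{sec:reduction}, and settles that case in
Section~\ref{sec:local}.

\section{Preliminaries}
\label{sec:preliminaries}

Let \(K_n\) be the complete graph on \([n]=\{1,\dots,n\}\). Edges are
two-element sets of vertices. We write \(E[U]\) for the set of edges inside a
vertex set \(U\), and \(V(F)\) for the set of vertices covered by an edge set
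\(F\). Matchings need not be perfect unless we say so. Random variables are
set in bold.

\subsection{A probabilistic estimate}
\label{sec:estimate}

If a constant is split into few nonnegative functions on a large cube, then a
typical coordinate has little effect on their averages.

\begin{lemma}
  \label{lem:cube}
  Let \(\bZ\) be a uniformly random subset of an \(m\)-element set \(P\). Let
  \(g_1,\dots,g_r\) be nonnegative functions on the subsets of \(P\) whose sum
  is a constant \(s\). Then
  \[
    \frac1m\sum_{e\in P}\sum_{t\in[r]}
    \Bigl|\Ex[g_t(\bZ)\mid e\in\bZ]-\Ex[g_t(\bZ)\mid e\notin\bZ]\Bigr|
    \le 2s\sqrt{\frac{2\ln r}{m}}.
  \]
\end{lemma}

\begin{proof}
  Let \(\boldsymbol{\xi}_e=1\) if \(e\in\bZ\), and \(\boldsymbol{\xi}_e=-1\)
  otherwise. The difference inside the absolute value is
  \(2\Ex[g_t(\bZ)\boldsymbol{\xi}_e]\). Let \(\sigma_{t,e}\in\{\pm1\}\) be its
  sign, chosen arbitrarily at zero, and put
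  \(\bL_t\coloneqq\sum_e\sigma_{t,e}\boldsymbol{\xi}_e\). The double sum equals
  \[
    2\Ex\sum_t g_t(\bZ)\bL_t\le 2s\Ex\max_t\bL_t.
  \]
  Each \(\bL_t\) is a sum of \(m\) independent uniform signs. For
  \(\theta>0\), Jensen's inequality therefore gives
  \[
    \exp\bigl(\theta\Ex\max_t\bL_t\bigr)
    \le\sum_t\Ex\exp(\theta\bL_t)
    =r(\cosh\theta)^m\le r\exp(m\theta^2/2).
  \]
  Thus \(\Ex\max_t\bL_t\le\inf_{\theta>0}\bigl((\ln r)/\theta+m\theta/2\bigr)
  =\sqrt{2m\ln r}\).
\end{proof}

\subsection{Approximate LP formulations}
\label{sec:formulations}

We use the same model as \citet{BP}. An \emph{approximation problem} has
feasible solutions \(s\), objective functions \(f\), and a guarantee
\(f^*\ge\max f\) for each \(f\). An \emph{LP formulation} of it is a system
\(Ax\le c\), together with a point \(x^s\) satisfying the system for each \(s\)
and an affine function \(w^f\) for each \(f\), such that
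\[
  w^f(x^s)=f(s)
  \qquad\text{and}\qquad
  w^f(x)\le f^*\quad\text{whenever }Ax\le c.
\]
The \emph{formulation complexity} \(\fc\) is the least number of inequalities
in such a system.

\begin{definition}[Matching problems]
  The solutions of \(\matching{n}\) are the matchings \(M\) of \(K_n\). Its
  objectives are \(f_G(M)=|M\cap E(G)|\) for the subgraphs \(G\) of \(K_n\).
  With the guarantees \(f_G^*=\max f_G/\rho\), its formulation complexity is
  denoted by \(\fc(\matching{n},\rho)\).

  For even \(n\), the problem \(\matching{n}^*_\varepsilon\) keeps only the
  perfect matchings, and only the objectives \(f_U(M)=|M\cap E[U]|\) for
  sets \(U\subseteq[n]\) of odd size. Its guarantees are
  \(f_U^*=(|U|-1+\varepsilon)/2\).
\end{definition}

Matching would have a \emph{fully polynomial-size linear programming relaxation
scheme} (FPSRS) if \(\fc(\matching{n},1-\eta)\le\poly(n,1/\eta)\) held for all
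\(n\) and \(0<\eta<1\).

We need one direction of Yannakakis's factorization theorem, and include its
proof.

\begin{lemma}
  \label{lem:factorization}
  If an approximation problem has an LP formulation with \(q\) inequalities,
  then there are nonnegative functions \(a_t,b_t\) with
  \(f^*-f(s)=\sum_{t=1}^{q+1}a_t(f)\,b_t(s)\) for all \(f\) and \(s\).
\end{lemma}

\begin{proof}
  The affine function \(f^*-w^f\) is nonnegative on the nonempty polyhedron
  \(\{x: Ax\le c\}\). By the affine form of Farkas's lemma
  \citep[Corollary~7.1h]{Schrijver}, it is a nonnegative combination of the
  \(q\) functions \(c_t-A_tx\) and the constant \(1\). Let \(a_t(f)\) be the
  coefficients, and let \(b_t(s)\) be the values of these \(q+1\) functions at
  \(x^s\).
\end{proof}

\section{Formulation complexity of matching}
\label{sec:main}

The following is Theorem~3.1 of \citet{BP}, with an explicit constant and with
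the exact case \(\varepsilon=0\) included.

\begin{theorem}
  \label{thm:main}
  For \(0\le\varepsilon<1\) and even \(n\ge10\),
  \[
    \exp\left(\frac{(1-\varepsilon)^2(n-8)}{7200}\right)-1
    \le\fc(\matching{n}^*_\varepsilon)
    \le\fc(\matching{n},1-\varepsilon/n)
    \le 2^{n-1}+n^2.
  \]
  Hence both complexities are \(2^{\Theta(n)}\) for fixed \(\varepsilon\), and
  matching has no FPSRS.
\end{theorem}

\subsection{Preparation: passing to arbitrary matchings}
\label{sec:preparation}

Put \(\lambda\coloneqq1-\varepsilon\in(0,1]\). For an odd vertex set \(U\) and
any matching \(M\), let
\[
  S(U,M)\coloneqq|U|-2\,|M\cap E[U]|-\lambda.
\]
This is the number of vertices of \(U\) that are not matched inside \(U\),
minus \(\lambda\). A \emph{factorization of size \(r\)} on a vertex set \(W\)
consists of nonnegative functions \(a_t,b_t\), \(t\in[r]\), with
\[
  S(U,M)=\sum_{t\in[r]}a_t(U)\,b_t(M)
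\]
for all odd \(U\subseteq W\) and all matchings \(M\subseteq E[W]\).

\begin{proposition}
  \label{prop:rank}
  For \(m\ge1\), every factorization on \(2m+3\) vertices has size at least
  \(\exp(\lambda^2m/1800)\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For the first inequality, let \(m\coloneqq\lfloor(n-6)/4\rfloor\) and
  \(W\coloneqq[2m+3]\). Then \(m\ge1\), \(m\ge(n-8)/4\) and \(|W|\le n/2\).
  Extend each matching \(M\subseteq E[W]\) to a perfect matching
  \(\widehat M\) of \(K_n\): match the uncovered vertices of \(W\) to distinct
  vertices outside \(W\), and pair up the rest. For odd \(U\subseteq W\) we have
  \(S(U,M)=2\bigl(f_U^*-f_U(\widehat M)\bigr)\). So
  Lemma~\ref{lem:factorization} gives a factorization on \(W\) of size
  \(\fc(\matching{n}^*_\varepsilon)+1\), and Proposition~\ref{prop:rank}
  applies.

  For the second inequality, note that \(|U|-1+\varepsilon\le n\) implies
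  \((|U|-1+\varepsilon)(1-\varepsilon/n)\ge|U|-1\). In other words,
  \(\max f_U/(1-\varepsilon/n)\le f_U^*\). Every formulation of
  \(\matching{n}\) with factor \(1-\varepsilon/n\) is thus also a formulation
  of \(\matching{n}^*_\varepsilon\).

  The third inequality follows from the theorem of \citet{Edmonds} that the
  convex hull of the matchings of \(K_n\) is described by \(\binom n2\)
  nonnegativity constraints, \(n\) degree constraints, and one constraint for
  each odd set. Finally, an FPSRS with \(\eta=1/(2n)\) would contradict the
  lower bound for \(\varepsilon=1/2\).
\end{proof}

The proof of Proposition~\ref{prop:rank} revolves around one quantity.

\begin{definition}[Sensitivity]
  For a factorization on a five-element set \(C\) and an edge \(e\in E[C]\),
  the \emph{sensitivity} at \(e\) is
  \[
    \Delta(e)\coloneqq\sum_t\Bigl(
      \bigl|a_t(C)-a_t(C\setminus e)\bigr|\,b_t(\{e\})
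      +a_t(C\setminus e)\,\bigl|b_t(\emptyset)-b_t(\{e\})\bigr|\Bigr).
  \]
  The \emph{mean sensitivity} is the average of \(\Delta(e)\) over the ten
  edges of \(E[C]\).
\end{definition}

We bound it from both sides.

\begin{lemma}[Reduction]
  \label{lem:reduction}
  If there is a factorization of size \(r\) on \(2m+3\ge5\) vertices, then some
  factorization on five vertices has mean sensitivity at most
  \(12\sqrt{(2\ln r)/m}\).
\end{lemma}

\begin{lemma}[Local case]
  \label{lem:local}
  Every factorization on five vertices has mean sensitivity at least
  \(2\lambda/5\).
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
  The two lemmas give \(2\lambda/5\le12\sqrt{(2\ln r)/m}\), that is,
  \(\ln r\ge\lambda^2m/1800\).
\end{proof}

\subsection{Reduction to five vertices}
\label{sec:reduction}

Suppose that an edge of \(M\) is disjoint from \(U\). We may either add both of
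its endpoints to \(U\), or delete it from \(M\), without changing \(S(U,M)\).
We colour edges red or blue to record which of the two moves is allowed, and
then average over the allowed moves.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
  Let \(a_t,b_t\) be the given factorization on \(W\), where \(|W|=2m+3\). A
  \emph{coloured matching} is a matching \(P\subseteq E[W]\) with every edge
  coloured red or blue. A subset \(Z\subseteq P\) splits by colour into
  \(Z_\red\) and \(Z_\blue\). By the observation above,
  \begin{equation}
    \label{eq:invariance}
    S\bigl(X\cup V(Z_\red),\;Y\cup(P\setminus Z_\blue)\bigr)=S(X,Y)
  \end{equation}
  for every odd set \(X\) and every matching \(Y\) on the vertices
  \(W\setminus V(P)\).

  \medskip\noindent\emph{Five uncovered vertices.}
  Let \(Q\) be a coloured matching with \(m-1\) edges, let
  \(C\coloneqq W\setminus V(Q)\), and let \(\bZ\) be a uniformly random subset
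  of \(Q\). For odd \(X\subseteq C\) and matchings \(Y\subseteq E[C]\), define
  \[
    a_t^Q(X)\coloneqq\Ex a_t\bigl(X\cup V(\bZ_\red)\bigr),
    \qquad
    b_t^Q(Y)\coloneqq\Ex b_t\bigl(Y\cup(Q\setminus\bZ_\blue)\bigr).
  \]
  The colouring is fixed, so \(\bZ_\red\) and \(\bZ_\blue\) are independent.
  Hence
  \begin{equation}
    \label{eq:product}
    a_t^Q(X)\,b_t^Q(Y)
    =\Ex\Bigl[a_t\bigl(X\cup V(\bZ_\red)\bigr)\,
      b_t\bigl(Y\cup(Q\setminus\bZ_\blue)\bigr)\Bigr].
  \end{equation}
  Summing over \(t\) and using \eqref{eq:invariance} shows that
  \(a_t^Q,b_t^Q\) is a factorization on the five-element set \(C\). Let
  \(\Delta^Q(e)\) be its sensitivity at \(e\).

  \medskip\noindent\emph{Three uncovered vertices.}
  Let \(P\) be a coloured matching with \(m\) edges, and let
  \(H\coloneqq W\setminus V(P)\). For \(Z\subseteq P\), put
  \[
    g_t^P(Z)\coloneqq a_t\bigl(H\cup V(Z_\red)\bigr)\,b_t(P\setminus Z_\blue).
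  \]
  For \(e\in P\), and with \(\bZ\) now a uniformly random subset of \(P\), put
  \[
    D(P,e)\coloneqq\sum_t
    \Bigl|\Ex[g_t^P(\bZ)\mid e\in\bZ]-\Ex[g_t^P(\bZ)\mid e\notin\bZ]\Bigr|.
  \]
  By \eqref{eq:invariance}, the functions \(g_t^P\) sum to the constant
  \(S(H,\emptyset)=3-\lambda\le3\). Lemma~\ref{lem:cube} yields
  \begin{equation}
    \label{eq:D}
    \frac1m\sum_{e\in P}D(P,e)\le6\sqrt{\frac{2\ln r}{m}}.
  \end{equation}

  \medskip\noindent\emph{Double counting.}
  Suppose that \(P\) arises from \(Q\) by adding an edge \(e\in E[C]\) of
  either colour, so that \(H=C\setminus e\). By \eqref{eq:product},
  \begin{align*}
    \Ex[g_t^P(\bZ)\mid e\notin\bZ]&=a_t^Q(C\setminus e)\,b_t^Q(\{e\}),\\
    \Ex[g_t^P(\bZ)\mid e\in\bZ]&=
    \begin{cases}
      a_t^Q(C)\,b_t^Q(\{e\})&\text{if \(e\) is red},\\
      a_t^Q(C\setminus e)\,b_t^Q(\emptyset)&\text{if \(e\) is blue}.
    \end{cases}
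  \end{align*}
  Therefore \(\Delta^Q(e)\) is the sum of \(D(P,e)\) over the two colours of
  \(e\). Every pair \((P,e)\) with \(e\in P\) comes from exactly one choice of
  \(Q\), \(e\) and a colour. So the average of \(\Delta^Q(e)\) over all pairs
  \((Q,e)\) is twice the average of \(D(P,e)\) over all pairs \((P,e)\). By
  \eqref{eq:D}, it is at most \(12\sqrt{(2\ln r)/m}\), and some \(Q\) gives the
  required factorization.
\end{proof}

\subsection{The local case: a pentagon inequality}
\label{sec:local}

Throughout this section the index \(j\) runs over the integers modulo \(5\).

\begin{lemma}[Pentagon inequality]
  \label{lem:pentagon}
  For all nonnegative numbers \(\alpha,\beta,x_j,y_j\),
  \[
    \sum_jx_jy_j\le2\alpha\beta+\sum_jx_jy_{j+1}
    +\sum_j\bigl(|\alpha-x_j|\,y_j+x_j\,|\beta-y_j|\bigr).
  \]
\end{lemma}

\begin{proof}
  By continuity we may assume \(\alpha,\beta>0\). After dividing the \(x_j\) by
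  \(\alpha\) and the \(y_j\) by \(\beta\), we may assume \(\alpha=\beta=1\).
  Let \(x_j'\coloneqq\min(x_j,1)\), \(y_j'\coloneqq\min(y_j,1)\) and
  \(p_j\coloneqq x_j'y_j'\in[0,1]\).

  Form a random set \(\bJ\) by including each \(j\) independently with
  probability \(p_j\). Among the indices \(j\) with \(j\in\bJ\) and
  \(j+1\notin\bJ\), no two are neighbours on the pentagon. Hence there are at
  most two of them, and taking expectations gives
  \begin{equation}
    \label{eq:odd-cycle}
    \sum_jp_j\le2+\sum_jp_jp_{j+1}.
  \end{equation}
  The lemma follows, since \(p_jp_{j+1}\le x_jy_{j+1}\) and
  \[
    x_jy_j-p_j=(x_j-x_j')\,y_j+x_j'\,(y_j-y_j')
    \le|1-x_j|\,y_j+x_j\,|1-y_j|.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
  Let \(C=[5]\). Its ten edges split into two cyclic sequences in which
  consecutive edges are disjoint:
  \[
    (12,\,34,\,15,\,23,\,45)\qquad\text{and}\qquad(13,\,25,\,14,\,35,\,24).
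  \]
  Let \((e_j)\) be either sequence. As \(e_{j+1}\subseteq C\setminus e_j\), we
  have
  \[
    S(C\setminus e_j,\{e_j\})=3-\lambda,\qquad
    S(C,\emptyset)=5-\lambda,\qquad
    S(C\setminus e_j,\{e_{j+1}\})=1-\lambda.
  \]
  Apply Lemma~\ref{lem:pentagon} with \(\alpha=a_t(C)\),
  \(\beta=b_t(\emptyset)\), \(x_j=a_t(C\setminus e_j)\) and
  \(y_j=b_t(\{e_j\})\). Summing over \(t\) gives
  \begin{equation}
    \label{eq:final}
    5(3-\lambda)\le2(5-\lambda)+5(1-\lambda)+\sum_j\Delta(e_j),
  \end{equation}
  that is, \(\sum_j\Delta(e_j)\ge2\lambda\). The ten sensitivities therefore
  add up to at least \(4\lambda\), and their mean is at least \(2\lambda/5\).
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Inequality~\eqref{eq:final} becomes trivial exactly at \(\varepsilon=1\), as it
must. There \(S(U,M)\) counts the edges of a perfect matching \(M\) that leave
\(U\), so the slack matrix is a sum of \(\binom n2\) nonnegative rank-one
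matrices. The proof also shows where odd cycles enter: each of the two
sequences in Section~\ref{sec:local} is the edge set of a five-cycle, which a
bipartite graph cannot contain.

We have not optimized the constant. As in \citet{BP}, the exponential rate
depends on \(\varepsilon\). The longer argument of \citet{OpenAI} gives a rate
independent of \(\varepsilon\) once \(n\) is large in terms of \(\varepsilon\).
It would be interesting to know whether that statement, or the trade-off of
\citet{Sinha}, has a proof as short as the one above.

\end{document}
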